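\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}

\title{\bf Extinction for Stochastic Partial Differential Equations via Jensen's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the general extinction theorem of R\"ockner and Wang, with the same hypotheses and constants. Earlier arguments apply It\^o's formula to a fractional power of the energy, which is singular at the extinction time. Here Jensen's inequality is applied to the energy that remains to be dissipated, and only ordinary calculus is needed. The same lemma gives a short proof of the companion theorem on extinction by strong noise, in which two constants have to be corrected.
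\end{abstract}

\noindent AMS subject classification: 60H15, 60G44, 47D07.\\
Keywords: Extinction time, supermartingale, fast diffusion equation.

\section{Introduction}

Continuum models of self-organized criticality \cite{BJ92,Z89} lead to singular diffusion equations
\begin{equation}\label{SPDE}
\dd X_t-\Delta\Psi(X_t)\,\dd t\ni B(X_t)\,\dd W_t
\end{equation}
on a bounded domain, where $\Psi$ is a monotone graph with a jump at the critical state $0$. Fast diffusion equations have the same form, with $\Psi(s)=|s|^r\,\mathrm{sgn}(s)$ and $0<r<1$. In both cases one wants to know whether the solution reaches $0$ in finite time, and how long this takes.

Barbu, Da Prato and R\"ockner \cite{BDR09} obtained extinction with positive probability in one dimension. R\"ockner and Wang \cite{RW} then proved a general theorem whose only hypotheses are an energy inequality and a semigroup bound. It gives an exponentially integrable extinction time for the Zhang model with small noise in every dimension. Almost sure extinction for the Bak--Tang--Wiesenfeld model was proved later by Gess \cite{G}, with different methods.

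The proof in \cite{RW} reduces the problem to an inequality
$$\dd Z_t\le -w(t)Z_t^{1-p}\,\dd t+\dd N_t,\qquad 0<p<1,$$
in essence, where $Z$ is the energy up to an exponential factor and $N$ is a local martingale. It then uses It\^o's formula for the $p$-th power. The same device appears in later work on extinction \cite{BRR,HLL,T} and in the theory of stochastic finite-time stability \cite{YYK}. Since $z^p$ is singular at $0$, it requires a stochastic integral with a singular integrand, and a localization or regularization that has to be removed afterwards.

Our purpose is to show that none of this is needed. Consider the remaining dissipation $R_t=\int_t^\infty w(s)Z_s^{1-p}\,\dd s$. Its paths are $C^1$, so its $p$-th power can be differentiated by the ordinary chain rule. The energy inequality says that $\E(R_t|\F_t)\le Z_t$, and Jensen's inequality carries the resulting estimate from $R$ back to $Z$ with no loss in the constant. This is Lemma \ref{Lprob}. The resulting proof of the main theorem of \cite{RW} uses neither It\^o's formula nor quadratic variation, and it involves no approximation of the extinction time.

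The device of differentiating a tail integral is borrowed from the deterministic integral inequalities of Haraux and Komornik \cite{K}. Writing a power of an increasing process as an integral of its remaining increment, and then conditioning, is familiar from the energy inequalities and the Garsia--Neveu lemma \cite[Chapter VI]{DM}. We are not aware of an earlier use of these ideas for stochastic extinction. The bound in Lemma \ref{Lprob} is itself known in the settings of \cite{RW} and \cite[Corollary 1]{YYK}; our contribution is its proof. The analytic input, Lemma \ref{Lan}, is due to \cite{RW}, and we include a shortened derivation.

Section 2 contains the statements and the proofs. The main result is Theorem \ref{T1}, whose proof consists of the two lemmas and one substitution. Theorem \ref{T2} is a supplement on strong noise. Section 3 recalls how both apply to \eqref{SPDE}. All references to \cite{RW} are to the arXiv version of October 2011.

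\section{The general results}

Fix a $\sigma$-finite measure space $(E,\mathscr E,\mu)$ and a self-adjoint operator $L$ on $L^2(\mu)$ whose spectrum has infimum $\lambda_1>0$. Put $P_t=\e^{-tL}$, and denote by $H$ the completion of $L^2(\mu)$ for the norm given by
$$\|x\|_H^2=\langle x,L^{-1}x\rangle_2=\int_0^\infty\langle x,P_tx\rangle_2\,\dd t.$$
We write $\|\cdot\|_q$ for the norm of $L^q(\mu)$ and $\|\cdot\|_{q\to q'}$ for operator norms, with $(1+r)/r=\infty$ when $r=0$.

Let $X$ be a continuous adapted process in $H$ on a complete filtered probability space $(\Omega,(\F_t)_{t\ge0},\P)$, and set $\tau_0=\inf\{t\ge0:X_t=0\}$. An inequality between differentials stands for the integrated inequality on every time interval. The hypotheses of \cite{RW} are the following.
\begin{enumerate}
\item[$(H1)$] The process $\|X_t\|_H^2$ is a semimartingale. For some $r\in[0,1)$, $\rho_1>0$, $\rho_2,\rho_3\ge0$ and some local martingale $M$, the functions $\|X_t\|_2^2$ and $\|X_t\|_{1+r}^{1+r}$ are locally integrable in $t$ and
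$$\dd\|X_t\|_H^2\le 2\big\{\rho_3\|X_t\|_H^2-\rho_1\|X_t\|_{1+r}^{1+r}-\rho_2\|X_t\|_2^2\big\}\dd t+\dd M_t.$$
\item[$(H2)$] For some $\theta\in(0,1]$,
$$\gamma(\theta):=\int_0^\infty \e^{-\lambda_1(1-\theta)t}\|P_t\|_{1+r\to\frac{1+r}r}^\theta\,\dd t<\infty.$$
\end{enumerate}
With the convention $0^0=1$, define for $\alpha\in[0,\rho_2]$
$$p=\frac{\theta(1-r)}2,\qquad
a_\alpha=\frac{\rho_1^\theta\alpha^{1-\theta}\lambda_1^{(1-r)(1-\theta)/2}}{\gamma(\theta)^{(1+r)/2}},\qquad
b_\alpha=\lambda_1(\rho_2-\alpha)-\rho_3 .$$

\begin{thm}[{\cite[Theorem 2.1]{RW}}]\label{T1}
Suppose that $(H1)$ and $(H2)$ hold and that $m:=\E\|X_0\|_H^{\theta(1-r)}$ is finite.
\begin{enumerate}
\item[$(1)$] If $\rho_2>0$ or $\theta=1$, then
$$\P(\tau_0=\infty)\le 1-\E\e^{-\theta(1-r)\rho_3\tau_0}\le\frac{\rho_3\,m}{a_{\rho_2}}.$$
In particular, $\P(\tau_0<\infty)>0$ when $m$ is small.
\item[$(2)$] If $\rho_3<\lambda_1\rho_2$ and $0<\beta<\theta(1-r)(\lambda_1\rho_2-\rho_3)$, then
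$$\E\e^{\beta\tau_0}\le1+\frac{\beta\,m}{\theta(1-r)\,a_{\alpha_\beta}}<\infty,$$
where $\alpha_\beta:=\rho_2-\frac1{\lambda_1}\big(\frac{\beta}{\theta(1-r)}+\rho_3\big)\in(0,\rho_2)$.
\item[$(3)$] If $\rho_3=\lambda_1\rho_2$ and $\theta=1$, then
$$\E\tau_0\le\frac{\gamma(1)^{(1+r)/2}}{(1-r)\rho_1}\,m<\infty.$$
\end{enumerate}
\end{thm}

When the martingale part is large enough, the smallness condition in (1) can be dropped.

\begin{thm}[{\cite[Theorem 2.2]{RW}, corrected}]\label{T2}
Suppose that $(H1)$ and $(H2)$ hold with $M$ continuous, and that $\rho_2>0$ or $\theta=1$. Let $g_1\le g_2$ be continuous functions on $[0,\infty)$ such that $g_1>0$ on $(0,\infty)$ and
$$g_1(\|X_t\|_H^2)\,\dd t\le\dd\langle M\rangle_t\le g_2(\|X_t\|_H^2)\,\dd t.$$
Put $\xi(s)=a_{\rho_2}s^{1-p}-\rho_3s$, $g=g_21_{\{\xi\ge0\}}+g_11_{\{\xi<0\}}$ and
$$f(s)=\int_0^s\exp\Big[4\int_1^t\frac{\xi(u)}{g(u)}\,\dd u\Big]\dd t,\qquad s\in[0,\infty].$$
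If $X_0=x\in H$, then
$$\P(\tau_0=\infty)\le f(\|x\|_H^2)/f(\infty)<1.$$
If moreover $g_1(s)\ge4\rho_3s^2$ for large $s$, then $\P(\tau_0<\infty)=1$.
\end{thm}

\paragraph{Remark 2.1.} Theorem \ref{T2} differs from the printed statement in two constants. First, the exponent of $\lambda_1$ in $\xi$ is printed as $(1+r)(1-\theta)/2$, whereas the proof in \cite{RW} gives $(1-r)(1-\theta)/2$. Second, \cite{RW} has $2$ in place of $4$, both in $f$ and in the last condition, because the factor $2$ of $(H1)$ is dropped in the proof.

With $2$ the statement is false. Take $H=\R$, $L=1$, $r=0$ and $\theta=1$. Let $\dd X_t=(X_t-1)\dd t+X_t\,\dd W_t$ with $X_0=x>0$, stopped at $0$, where $W$ is a real Brownian motion. The hypotheses hold with $\rho_1=1$, $\rho_2=0$, $\rho_3=\frac32$ and $g_1(s)=g_2(s)=4s^2\ge2\rho_3s^2$. However, up to time $\tau_0$,
$$X_t=\e^{W_t+t/2}\Big(x-\int_0^t\e^{-W_s-s/2}\,\dd s\Big).$$
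The integral converges a.s.\ as $t\to\infty$, so $\P(\tau_0=\infty)>0$ for large $x$.

\bigskip
The proofs rest on one analytic and one probabilistic lemma.

\begin{lem}\label{Lan}
For $\alpha\in[0,\rho_2]$ and $x\in L^2(\mu)\cap L^{1+r}(\mu)$,
$$\rho_1\|x\|_{1+r}^{1+r}+\rho_2\|x\|_2^2-\rho_3\|x\|_H^2\ge a_\alpha\|x\|_H^{2-2p}+b_\alpha\|x\|_H^2.$$
\end{lem}

\begin{proof}
The nonnegative number $\langle x,P_tx\rangle_2$ is at most $\e^{-\lambda_1t}\|x\|_2^2$ by the spectral theorem, and at most $\|P_t\|_{1+r\to\frac{1+r}r}\|x\|_{1+r}^2$ by H\"older's inequality. Integrating in $t$ the first bound, and also the geometric mean of the two with weights $1-\theta$ and $\theta$, we get
$$\|x\|_H\le\lambda_1^{-1/2}\|x\|_2,\qquad \|x\|_H\le\gamma(\theta)^{1/2}\|x\|_2^{1-\theta}\|x\|_{1+r}^\theta.$$
Raise these to the powers $(1-r)(1-\theta)$ and $1+r$, whose sum is $2-2p$, and multiply:
$$a_\alpha\|x\|_H^{2-2p}\le\big(\rho_1\|x\|_{1+r}^{1+r}\big)^\theta\big(\alpha\|x\|_2^2\big)^{1-\theta}\le\rho_1\|x\|_{1+r}^{1+r}+\alpha\|x\|_2^2.$$
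Now add $b_\alpha\|x\|_H^2\le(\rho_2-\alpha)\|x\|_2^2-\rho_3\|x\|_H^2$.
\end{proof}

\begin{lem}\label{Lprob}
Let $p\in(0,1)$ and let $w:[0,\infty)\to(0,\infty)$ be continuous. Let $Z\ge0$ be a continuous adapted process, and $\sigma$ a stopping time with $Z>0$ on $[0,\sigma)$. If
$$\dd Z_t\le-w(t)Z_t^{1-p}1_{\{t<\sigma\}}\,\dd t+\dd N_t$$
for a local martingale $N$, then $\ p\,\E\int_0^\sigma w(t)\,\dd t\le\E Z_0^p$.
\end{lem}

\begin{proof}
Put $R_t=\int_{t\wedge\sigma}^\sigma w(s)Z_s^{1-p}\,\dd s$. For $u\ge t$ the hypothesis gives
$$0\le\int_{t\wedge\sigma}^{u\wedge\sigma}w(s)Z_s^{1-p}\,\dd s\le Z_t+N_u-N_t.$$
The right-hand side is a nonnegative local martingale in $u$, hence a supermartingale (on each of the $\F_t$-measurable sets $\{Z_t\le k\}$). Letting $u\to\infty$, we obtain
$$\E(R_t|\F_t)\le Z_t.$$
In particular $R_0<\infty$ a.s. Thus on $[0,\sigma)$ the path $R$ is positive and $C^1$, with $R_t'=-w(t)Z_t^{1-p}$. Since $z^{p-1}$ is convex and decreasing, while $z^p$ is concave and increasing, the conditional Jensen inequality yields
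$$1\le\E\big(Z_t^{1-p}R_t^{p-1}\,\big|\,\F_t\big)\ \text{ on }\{t<\sigma\},\qquad \E R_0^p\le\E Z_0^p.$$
Multiply the first inequality by $p\,w(t)1_{\{t<\sigma\}}$, take expectations and integrate in $t$. By Tonelli's theorem and the chain rule,
\begin{align*}
p\,\E\int_0^\sigma w(t)\,\dd t&\le\E\int_0^\sigma p\,w(t)Z_t^{1-p}R_t^{p-1}\,\dd t\\
&=-\E\int_0^\sigma(R_t^p)'\,\dd t\le\E R_0^p\le\E Z_0^p.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\alpha\in[0,\rho_2]$ be such that $a:=a_\alpha>0$. Put $b=b_\alpha$ and $Y_t=\|X_t\|_H^2$. By $(H1)$ and Lemma \ref{Lan},
\begin{equation}\label{Y}
\dd Y_t\le-2\big(aY_t^{1-p}+bY_t\big)\dd t+\dd M_t.
\end{equation}
Hence, by integration by parts, $Z_t=\e^{2bt}Y_t$ satisfies
$$\dd Z_t\le-2a\e^{2pbt}Z_t^{1-p}\,\dd t+\dd N_t,$$
with the local martingale $N_t=\e^{2bt}M_t-2b\int_0^t\e^{2bs}M_s\,\dd s$. Lemma \ref{Lprob} with $\sigma=\tau_0$ gives
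\begin{equation}\label{main}
\E\int_0^{\tau_0}\e^{\theta(1-r)b_\alpha t}\,\dd t\le\frac m{\theta(1-r)a_\alpha}.
\end{equation}
The three assertions correspond to three choices of $\alpha$.

(1) Take $\alpha=\rho_2$, so that $b_\alpha=-\rho_3$. If $\rho_3>0$, the first inequality is clear and the second is \eqref{main}. If $\rho_3=0$, then $\tau_0<\infty$ a.s.\ by \eqref{main}, and all three terms vanish.

(2) Take $\alpha=\alpha_\beta$. The left-hand side of \eqref{main} is then $(\E\e^{\beta\tau_0}-1)/\beta$.

(3) Take $\alpha=0$, so that $b_\alpha=0$ and $a_\alpha=\rho_1\gamma(1)^{-(1+r)/2}$.
\end{proof}

The hypothesis of Theorem \ref{T2} concerns $\langle M\rangle$, and here we do use It\^o's formula. The scale function $f$ is used as in \cite{RW}. Lemma \ref{Lprob} replaces the second auxiliary function of \cite{RW}, a singular iterated integral that serves to bound an exit time.

\begin{proof}[Proof of Theorem \ref{T2}]
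We may assume $x\ne0$. Put $a=a_{\rho_2}$, $Y_t=\|X_t\|_H^2$ and $T_c=\inf\{t\ge0:Y_t=c\}$, and fix $n>Y_0$. By \eqref{Y} with $\alpha=\rho_2$, for an increasing $C^2$ function $h$ we have
\begin{equation}\label{h}
\dd h(Y_t)\le-2(\xi h')(Y_t)\,\dd t+\tfrac12h''(Y_t)\,\dd\langle M\rangle_t+h'(Y_t)\,\dd M_t.
\end{equation}

Choose $K>0$ with $\frac K2g_1(s)\ge2\rho_3s-as^{1-p}$ on $[0,n]$. This is possible because the right-hand side is nonpositive near $0$. Take $h(s)=1-\e^{-Ks}\le Ks$. Before the time $\sigma=\tau_0\wedge T_n$, the drift in \eqref{h} is at most
$$-aK\e^{-KY_t}Y_t^{1-p}\le-aK^p\e^{-Kn}h(Y_t)^{1-p}.$$
Lemma \ref{Lprob}, applied to $Z_t=h(Y_{t\wedge\sigma})$ with constant $w$, shows that $\sigma<\infty$ a.s. Therefore $\P(\tau_0=\infty)\le\P(T_n<\tau_0)$.

The function $\xi/g$ is continuous on $(0,\infty)$ and positive near $0$. So $f$ is finite and strictly increasing on $[0,\infty)$, and $C^2$ on $(0,\infty)$. Since $f''=4\xi f'/g$ has the sign of $\xi$, the definition of $g$ gives
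$$\tfrac12f''(Y_t)\,\dd\langle M\rangle_t\le2(\xi f')(Y_t)\,\dd t.$$
By \eqref{h}, $f(Y_{t\wedge T_\varepsilon\wedge T_n})$ is a bounded supermartingale for $0<\varepsilon<Y_0$, whence $f(n)\P(T_n<T_\varepsilon)\le f(Y_0)$. Letting $\varepsilon\downarrow0$ we find
$$\P(\tau_0=\infty)\le\P(T_n<\tau_0)\le f(Y_0)/f(n),$$
and the first assertion follows as $n\to\infty$. Finally, if $g_1(u)\ge4\rho_3u^2$ for large $u$, then $4\xi(u)/g(u)\ge-1/u$ for large $u$. Thus $f'(t)\ge c/t$ for some $c>0$ and all large $t$, so $f(\infty)=\infty$.
\end{proof}

\section{Applications to the Zhang model}

Since Theorem \ref{T1} is unchanged, so are its applications in \cite[Section 3]{RW}. We recall the principal one. Let $L=-\Delta$ with Dirichlet conditions on a bounded domain in $\R^d$. In the Zhang model, $\Psi(s)=\theta_1+\theta_2s$ for $s>0$, $\Psi(0)=[0,\theta_1]$ and $\Psi(s)=0$ for $s<0$, where $\theta_1,\theta_2>0$.

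Suppose that the Hilbert--Schmidt norm of $B(y):L^2\to H$ satisfies $\|B(y)\|_{HS}^2\le2\rho_3\|y\|_H^2$. Let $X$ be a nonnegative solution of \eqref{SPDE}, in the sense of \cite[Section 3]{RW}, with deterministic initial value. Its energy identity is
$$\dd\|X_t\|_H^2=\big\{\|B(X_t)\|_{HS}^2-2\langle X_t,\eta_t\rangle_2\big\}\dd t+2\langle B(X_t)\dd W_t,X_t\rangle_H,$$
where $\eta_t\in\Psi(X_t)$. So $(H1)$ holds with $r=0$, $\rho_1=\theta_1$ and $\rho_2=\theta_2$. The heat kernel bound $\|P_t\|_{1\to\infty}\le(4\pi t)^{-d/2}$ gives $(H2)$ for $0<\theta<1\wedge\frac2d$. If $\rho_3<\lambda_1\theta_2$, then Theorem \ref{T1}(2) yields
$$\E\e^{\beta\tau_0}<\infty\qquad\text{for }0<\beta<\big(1\wedge\tfrac2d\big)(\lambda_1\theta_2-\rho_3).$$

Now let the noise be $cX_t\,\dd W_t$, with $c\ne0$ and $W$ a real Brownian motion. Then $\rho_3=c^2/2$ and $g_1(s)=g_2(s)=4c^2s^2\ge4\rho_3s^2$, so $\tau_0<\infty$ a.s.\ by Theorem \ref{T2}. This conclusion of \cite[Section 3.3]{RW} is therefore unaffected by the correction in Remark 2.1.

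\begin{thebibliography}{99}

\bibitem{BJ92} P. B\'antay, I. M. J\'anosi, \emph{Self-organization and anomalous diffusion,} Physica A 185 (1992), 11--18.

\bibitem{BDR09} V. Barbu, G. Da Prato, M. R\"ockner, \emph{Stochastic porous media equations and self-organized criticality,} Comm. Math. Phys. 285 (2009), 901--923.

\bibitem{BRR} V. Barbu, M. R\"ockner, F. Russo, \emph{The stochastic porous media equation in $\R^d$,} arXiv:1312.6234.

\bibitem{DM} C. Dellacherie, P.-A. Meyer, \emph{Probabilities and Potential B: Theory of Martingales,} North-Holland, Amsterdam, 1982.

\bibitem{G} B. Gess, \emph{Finite time extinction for stochastic sign fast diffusion and self-organized criticality,} Comm. Math. Phys. 335 (2015), 309--344.

\bibitem{HLL} W. Hong, S. Li, W. Liu, \emph{Stochastic PDEs with generalized coercivity: global well-posedness and finite time extinction,} arXiv:2407.06840.

\bibitem{K} V. Komornik, \emph{Exact Controllability and Stabilization: The Multiplier Method,} Masson, Paris, 1994.

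\bibitem{RW} M. R\"ockner, F.-Y. Wang, \emph{General extinction results for stochastic partial differential equations and applications,} arXiv:1110.0896; J. London Math. Soc. 87 (2013), 545--560.

\bibitem{T} M. Turra, \emph{Existence and extinction in finite time for Stratonovich gradient noise porous media equations,} arXiv:1811.10410.

\bibitem{YYK} X. Yu, J. Yin, S. Khoo, \emph{Generalized Lyapunov criteria on finite-time stability of stochastic nonlinear systems,} arXiv:1810.07927.

\bibitem{Z89} Y.-C. Zhang, \emph{Scaling theory of self-organized criticality,} Phys. Rev. Lett. 63 (1989), 470--473.

\end{thebibliography}
\end{document}
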